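# Whitening an arbitrary Toeplitz covariance: the minimax rate, with application to PCA and signal detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=C^{1/2}ZR^{1/2}$ be an $N\times M$ Gaussian data matrix whose temporal covariance $R$ is an unknown Toeplitz matrix. Existing methods for removing $R$ from such data need assumptions on its spectral density. We show that positive definiteness suffices if a few columns are given up. For independent rows, the minimax spectral norm error in producing $M-L+1$ white columns is of exact order $\sqrt{M/(NL)}$. Thus ratio consistent estimation of $R$ is impossible in general when $N=O(M)$, yet $\log^6M$ rows suffice to whiten all but a vanishing fraction of the columns, whatever the condition number. We also treat an unknown row covariance $C$. This yields PCA and a Tracy–Widom detection test that are valid under every positive definite stationary temporal covariance.

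## 1. Introduction

Let
$$X=C^{1/2}ZR^{1/2}\tag{1.1}$$
be the record of $N$ sensors at $M$ consecutive times. Here $Z$ is an $N\times M$ white noise matrix, $C$ is the covariance between sensors, and $R$ is the Toeplitz covariance of a stationary time series. Random matrix theory provides many tools for inference on $C$ when $R=I$. To use them in general, one must first whiten the data, that is, remove the unknown $R$.

Vinogradova, Couillet and Hachem [22] did this for summable autocovariances, by averaging the sample covariance matrix along its diagonals. Tian and Yao [20] observed that whitening only needs *ratio consistency*, meaning $\|R^{-1/2}\hat RR^{-1/2}-I\|\to0$ up to scale. They proved it for $N\gg\log^3M$ when the spectral density is bounded below, has a regularly varying pole at the origin, and is bounded elsewhere.

This raises the question of which stationary covariances can be whitened. The answer is all the positive definite ones. We look for a data-dependent matrix $W$ with $M$ rows and $M-L+1$ columns such that $W^*RW$ is close to the identity, and we prove the following.

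(i) If no column is given up ($L=1$) and $N=O(M)$, no procedure works for every $R$. In particular, no estimator is uniformly ratio consistent.

(ii) For independent rows, the minimax error over all positive definite Toeplitz matrices is of order $\sqrt{M/(NL)}$, in the range given in Theorem 2.1. When $N\asymp M$, uniformly consistent whitening is possible if and only if $L\to\infty$.

(iii) For an unknown bounded $C$ and $N\asymp M$, the whitened sample covariance matrix is close in norm to one formed from temporally white data.

(iv) A largest eigenvalue test has a Tracy–Widom null law for every $R$. It detects signals above the same threshold as when $R$ is known.

Other work on Toeplitz estimation [4, 5, 11, 12] controls additive errors. For instance, Eldar, Li, Musco and Musco [5] obtain $\|\hat R-R\|\le\varepsilon\|R\|$ for every $R$, but this gives a whitening error of $\varepsilon$ times the condition number. Tracy–Widom tests under unstructured noise [14] need a separate noise-only sample larger than the dimension. We know of no earlier guarantee for whitening all Toeplitz matrices with $N=O(M)$.

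The proof has three ingredients.

First, we pass the data through a bank of filters and add up the sample covariances of the outputs. By the Fejér–Riesz theorem, the sum estimates the covariance of the output of a single filter. For pure delays this is spatial smoothing [17], analysed under white noise in [16]. Using the matrix inequality of Bandeira, Boedihardjo and van Handel [2], we bound the error in terms of a *leverage matrix*. A bank of small leverage always exists, by the normalization of Tyler [21] and Forster [7].

Second, such a bank has to be found from the data. This is a problem of operator scaling type [10]. Statistical analyses of scaling, such as [8], rely on a spectral gap, which is not available here. We show instead that small empirical leverage forces the true leverage matrix to have few large eigenvalues. Counting sign patterns, as in [9], keeps the condition number out of the union bound.

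Third, the remaining large eigenvalues can be removed by composing with a much shorter bank. Iterating this step gives the optimal rate.

**Notations.** We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\preceq$ for the semidefinite order, and $\ell=\log M$. Throughout, $M$ exceeds an absolute constant. The letter $K$ denotes an absolute constant that may change at each occurrence; in a hypothesis it is taken sufficiently large.

**Organization.** The main results are in §2 and the applications in §3. The upper bounds are proved in §4 and the lower bound in §5. The remaining proofs are in the appendix.

## 2. Main results

### 2.1. Model and assumptions

The matrices in (1.1) have entries in $\mathbb F=\mathbb R$ or $\mathbb C$, and we assume:

- **A1.** The entries of $Z$ are i.i.d. standard Gaussian over $\mathbb F$.
- **A2.** $C$ is deterministic and positive semidefinite, with $\operatorname{tr}C=N$.
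- **A3.** $R$ is positive definite and Toeplitz.

The trace condition only fixes the scale shared by $C$ and $R$. Put
$$S=N^{-1}X^*X,\qquad n=N/\|C\|.$$
Given an integer $L\ge1$, put $m=M-L+1$ and $d=M/L$. A *whitener* is an $M\times m$ matrix $W$ computed from the data. Its error is
$$\operatorname{err}(W)=\|W^*RW-I_m\|.$$

### 2.2. The minimax rate

**Theorem 2.1.** *Assume A1–A3 with $C=I$. Let $1\le L\le M/\ell^3$ and $J=\lceil \ell/\log d\rceil$.*

*(a) If $N\ge KJ^3d$, there is a whitener such that, for every $R$,*
$$\mathbb P\Big(\operatorname{err}(W)>K\sqrt{\tfrac{M}{NL}}\Big)\le M^{-2}.$$

*(b) For every $N$ and every whitener, there is a real $R$ such that*
$$\mathbb P\Big(\operatorname{err}(W)>K^{-1}\min\Big\{1,\sqrt{\tfrac{M}{NL}}\Big\}\Big)\ge\frac12 .$$

If $L\le M^{1-\delta}$ for a fixed $\delta>0$, then $J$ is bounded. Since $W=0$ has error $1$, the minimax rate is then $\min\{1,\sqrt{M/(NL)}\}$ for every $N$. At the other end, $L=\lfloor M/\ell^3\rfloor$ and $N\ge\ell^6$ give consistency. Claim (i) follows from (b) with $L=1$ and $W=\hat R^{-1/2}$.

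### 2.3. Filter bank whiteners and correlated rows

Identify $\mathbb F^k$ with the space $\mathcal P_k$ of polynomials of degree less than $k$. For $q\in\mathcal P_L$, let $T_q:\mathcal P_m\to\mathcal P_M$ be multiplication by $q$. Then $XT_q$ is the data filtered by $q$.

A *bank of length $L$* is a nonzero tuple $\mathbf q=(q_1,\dots,q_s)$ of elements of $\mathcal P_L$, with $s\le M^2$. Write $|\mathbf q|^2=\sum_j|q_j|^2$. For $A\succeq0$ define
$$\Phi_A(\mathbf q)=\sum_jT_{q_j}^*AT_{q_j},\qquad \Gamma_A(\mathbf q)=\big(\operatorname{tr}[\Phi_A^{-1}T_{q_i}^*AT_{q_j}]\big)_{i,j\le s},\qquad\Lambda_A(\mathbf q)=\|\Gamma_A(\mathbf q)\|.$$
We call $\Gamma_A$ the leverage matrix, and set $\Lambda_A=\infty$ if $\Phi_A$ is singular. The Fejér–Riesz theorem gives $q\in\mathcal P_L$ with $|q|=|\mathbf q|$ on the unit circle; we take the outer factor. The whitener associated with the bank is
$$W_S(\mathbf q)=T_q\,\Phi_S(\mathbf q)^{-1/2}.$$

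A *lattice bank* of length $k$ has the form $(t_0\phi_0,\dots,t_{k-1}\phi_{k-1})$, where $t_a>0$ and
$$\phi_0=1,\qquad\phi_{a+1}(z)=z\phi_a(z)-\alpha_az^a\overline{\phi_a(1/\bar z)},\qquad\alpha_a\in\mathbb F.$$
It has at most $3k$ real parameters. To choose a lattice bank subject to a strict bound on $\Lambda_S$, we take the first one in a fixed enumeration of those with rational parameters. If there is none, we output $W=0$.

**Theorem 2.2.** *Assume A1–A3, $L\le M/\ell^3$ and $n\ge K(d+L\ell)$. With probability at least $1-M^{-2}$, some lattice bank of length $L$ has $\Lambda_S<2d$, and every lattice bank $\mathbf q$ of length $L$ with $\Lambda_S(\mathbf q)\le4d$ satisfies*
$$\operatorname{err}(W_S(\mathbf q))\le K\sqrt{\frac{d+L\ell}{n}}.$$
*If $L\ell$ is replaced by $L^2\ell$ in both places, the bound holds for all banks of $L$ filters with $\Lambda_S\le4d$.*

The last statement covers the following explicit algorithm, a variant of the usual scaling iterations. It terminates on the event of the theorem (§A.1).

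1. Start from the bank $(1,z,\dots,z^{L-1})$.
2. While $\Lambda_S>4d$, rotate the bank so that $\Gamma_S$ is diagonal, and divide the filter with the largest eigenvalue by $\sqrt2$.

If $\log\kappa=o(n)$, where $\kappa$ is the condition number of $R$, no search is needed.

**Proposition 2.3.** *Assume A1–A3, $L\le M/\ell^3$ and $n\ge K(d+\log\kappa)$. For $\mathbf q=L^{-1/2}(1,z,\dots,z^{L-1})$, with probability at least $1-M^{-2}$,*
$$\operatorname{err}(W_S(\mathbf q))\le K\sqrt{(d+\log\kappa)/n}.$$

A fixed spectral density that is bounded below gives $\kappa=O(M)$. For bounded $C$, the rate $\ell^{3/2}/\sqrt N$ of [20] therefore holds under this single assumption, at the cost of $M/\ell^3$ columns.

**Remark.** We claim no polynomial running time for the whitener of Theorem 2.1. We also do not know whether the factor $J^3$ in its hypothesis, or the term $L\ell$ in Theorem 2.2, is necessary.

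## 3. Applications to matrix data whitening

In this section $N/M\to c\in(0,\infty)$, $\|C\|$ is bounded, and $R=R_M$ is any sequence satisfying A3.

### 3.1. PCA on time-correlated data

**Proposition 3.1.** *Let $L\le M/\ell^3$. Let $W=T_qQ$, where $q\in\mathcal P_L\setminus\{0\}$ and $Q\in\mathbb F^{m\times m}$ are random and may depend on $Z$ in any way. On an extension of the probability space there is an $N\times m$ standard Gaussian matrix $\tilde Z$ such that*
$$\Big\|\frac1mXWW^*X^*-\frac1mC^{1/2}\tilde Z\tilde Z^*C^{1/2}\Big\|=O_{\mathbb P}\Big(\operatorname{err}(W)+\sqrt{L\ell/M}\Big).$$

For the whitener of Theorem 2.2 with $L\asymp\sqrt{M/\ell}$, the right side is $O_{\mathbb P}((\ell/M)^{1/4})$. Hence the limiting spectrum, the outliers and the eigenprojections of separated outliers behave to first order as for temporally white data.

### 3.2. Signal detection

Let $C=I+AA^*$, where $A$ has bounded norm and a fixed number of columns. The unknown noise level is absorbed in $R$, and A2 holds up to a factor $1+O(1/N)$. We test the hypothesis $A=0$.

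Put $L=\lfloor M^{0.85}\rfloor$ and $N_0=\lfloor M^{0.9}\rfloor$. Draw two disjoint sets of $N_0$ rows uniformly at random, with sample covariance matrices $S_1$ and $S_2$. Choose a lattice bank $\mathbf q$ of length $L$ with $\Lambda_{S_1}(\mathbf q)<2d$. Multiply the other $N'=N-2N_0$ rows by $W=W_{S_2}(\mathbf q)$ to obtain a matrix $Y$. We apply to $Y$ the standard statistic for white noise of unknown level [3]:
$$\mathcal T=\frac{N'm\,\|Y\|^2/\|Y\|_F^2-(\sqrt{N'}+\sqrt m)^2}{(\sqrt{N'}+\sqrt m)(N'^{-1/2}+m^{-1/2})^{1/3}}.$$

**Theorem 3.2.** *If $A=0$, then $\mathcal T$ converges in distribution to the Tracy–Widom law, of type 1 for $\mathbb F=\mathbb R$ and of type 2 for $\mathbb F=\mathbb C$. If $\liminf\|A\|^2>\sqrt c$, then $\mathcal T\to\infty$ in probability.*

Since the sequence $R_M$ is arbitrary, both limits are uniform in $R$.

## 4. Proof of Theorems 2.1(a) and 2.2

### 4.1. Some preliminaries

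By A3 there is a measure $\mu$ on the unit circle, with positive continuous density, such that $f^*Rg=\int\bar fg\,d\mu$ for $f,g\in\mathcal P_M$. One may take the Bernstein–Szegő measure [18]. In the real case, $\mu$ and all measures derived from it below are invariant under conjugation.

A *rotation* of a bank replaces its filters by their combinations under a unitary matrix over $\mathbb F$. This preserves $|\mathbf q|$ and $\Phi_A$, and conjugates $\Gamma_A$. By rotating and deleting zero filters, any bank can be reduced to at most $M$ filters.

Fix a bank $\mathbf q$. Let $p_1,\dots,p_m$ be the Gram–Schmidt orthonormalization of $1,\dots,z^{m-1}$ in $L^2(|\mathbf q|^2\mu)$. The *array* of $\mathbf q$ is $V=(V_1,\dots,V_s)$, where $V_j=R^{1/2}T_{q_j}[p_1,\dots,p_m]$. It satisfies
$$\sum_jV_j^*V_j=I_m,\qquad\sum_jV_jV_j^*\preceq I_M.\tag{4.1}$$
The first relation is orthonormality. The second is the Cauchy–Schwarz inequality
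$$\int\Big|\sum_jq_jf_j\Big|^2d\mu\le\sum_j\int|f_j|^2|\mathbf q|^2d\mu,\qquad f_j\in\mathcal P_m .$$
Call any array *contractive* if it satisfies (4.1) with $\preceq$ in both places. Write $\|V\|_F^2=\sum_j\|V_j\|_F^2$.

Put $G=N^{-1/2}C^{1/2}Z$, so that $S=R^{1/2}G^*GR^{1/2}$. For an array $V$ define
$$\hat\Sigma=\sum_jV_j^*G^*GV_j,\qquad\hat\Gamma=(\operatorname{tr}V_i^*G^*GV_j)_{i,j}.$$
Their expectations are $\Sigma=\sum_jV_j^*V_j$ and $\Gamma=(\operatorname{tr}V_i^*V_j)_{i,j}$. For a contractive array, the second relation in (4.1) shows that
$$Z\mapsto GV=(GV_j)_j\quad\text{is }n^{-1/2}\text{-Lipschitz in Frobenius norm.}\tag{4.2}$$

For the array of a bank we have $\Gamma=\Gamma_R(\mathbf q)$, and
$$\operatorname{err}(W_S(\mathbf q))=\|\hat\Sigma^{-1}-I\|,\qquad\Gamma_S(\mathbf q)=(\operatorname{tr}\hat\Sigma^{-1}V_i^*G^*GV_j)_{i,j}\preceq\|\hat\Sigma^{-1}\|\,\hat\Gamma.\tag{4.3}$$
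Indeed, $|q|=|\mathbf q|$ gives $T_q^*RT_q=\Phi_R(\mathbf q)$. So $W^*RW=\Phi_S^{-1/2}\Phi_R\Phi_S^{-1/2}$, which is similar to $\hat\Sigma^{-1}$.

Finally, let $\mathcal K_{\mathbf q}=\sum_a|p_a|^2$. Then $\mathcal K_{\mathbf q}(z)$ is the maximum of $|p(z)|^2$ over complex polynomials of degree less than $m$ with $\int|p|^2|\mathbf q|^2d\mu\le1$, and
$$\Gamma_R(\mathbf q)_{ij}=\int\bar q_iq_j\,\mathcal K_{\mathbf q}\,d\mu.\tag{4.4}$$

### 4.2. Existence of banks with small leverage

The first lemma is the Tyler–Forster normalization [21, 7] on the moment curve.

**Lemma 4.1.** *Let $\nu$ be a measure on the circle with bounded density and mass $|\nu|>0$, invariant under conjugation if $\mathbb F=\mathbb R$. For each $k$ there is a lattice bank $\mathbf h$ of length $k$ such that the functions $h_a/|\mathbf h|$ are orthogonal in $L^2(\nu)$, each with squared norm $|\nu|/k$.*

*Proof.* Let $v(z)=(1,\dots,z^{k-1})^\top$. We minimize $\int\log|Bv|\,d\nu$ over $B\in\mathbb F^{k\times k}$ with $|\det B|=1$.

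We have $|Bv|\ge\|B\|\,|p|$ for some polynomial $p$ with unit coefficient vector. The function $\log(\sqrt k/|p|)$ is nonnegative, and its mean over the circle is at most $\log(2^k\sqrt k)$ by Mahler's inequality. As $\nu$ has bounded density, the objective is at least $|\nu|\log\|B\|$ minus a constant. So a minimizer exists.

Put $\mathbf h=Bv$ for a minimizer, and differentiate along $e^{tH}B$ with $H$ self-adjoint and traceless. This gives $\int\mathbf h\mathbf h^*|\mathbf h|^{-2}d\nu=(|\nu|/k)I$; in the real case the integral is real by symmetry. Thus $\mathbf h$ is an orthonormal basis of $\mathcal P_k$ for a multiple of $|\mathbf h|^{-2}\nu$. A rotation turns it into the orthonormal polynomials of that measure. These form a lattice bank by the Szegő recursion [18]. ∎

For banks of lengths $L$ and $k$, the product $\mathbf q\otimes\mathbf h=(q_jh_a)_{j,a}$ is a bank of length $L+k-1$. The next lemma says that a factor of length $k$ divides the excess leverage by $k$.

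**Lemma 4.2.** *Let $\mathbf q$ be a bank of length $L$ with at most $M$ filters, let $k\le M-L+1$, and let $\lambda\ge0$. There is a lattice bank $\mathbf h$ of length $k$ with*
$$\Lambda_R(\mathbf q\otimes\mathbf h)\le\lambda+\frac1k\operatorname{tr}\big(\Gamma_R(\mathbf q)-\lambda I\big)_+ .$$
*In particular, some lattice bank of length $k$ has $\Lambda_R\le M/k$.*

*Proof.* We work in $\mathcal H=L^2(\mathcal K_{\mathbf q}\mu)$. By (4.4) and a rotation, we may assume that the $q_j$ are orthogonal in $\mathcal H$, with squared norms $\gamma_j>0$. Put
$$\tau_j=(1-\lambda/\gamma_j)_+,\qquad w=\sum_j\tau_j|q_j|^2,\qquad\nu=w\mathcal K_{\mathbf q}\mu .$$
Then $|\nu|=\sum_j(\gamma_j-\lambda)_+$. Take $\mathbf h$ from Lemma 4.1, or any lattice bank if $\nu=0$. Put $e_a=h_a/|\mathbf h|$.

Let $h$ be a Fejér–Riesz factor of $|\mathbf h|^2$. If $p$ is admissible in the extremal problem for $\mathcal K_{\mathbf q\otimes\mathbf h}$, then $hp$ is admissible for $\mathcal K_{\mathbf q}$. Hence $|\mathbf h|^2\mathcal K_{\mathbf q\otimes\mathbf h}\le\mathcal K_{\mathbf q}$. By (4.4), $\Gamma_R(\mathbf q\otimes\mathbf h)$ is dominated by the Gram matrix of $(q_je_a)_{j,a}$ in $\mathcal H$. The norm of that matrix is the supremum of $\sum_{j,a}|\langle f,q_je_a\rangle|^2$ over unit vectors $f\in\mathcal H$.

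Split this sum with the weights $1-\tau_j$ and $\tau_j$. Bessel's inequality for $(q_j)$ gives
$$\sum_{j,a}(1-\tau_j)|\langle f\bar e_a,q_j\rangle|^2\le\lambda\sum_a\|f\bar e_a\|^2=\lambda.$$
Bessel's inequality for $(e_a)$ in $L^2(\nu)$ gives
$$\sum_{j,a}\tau_j|\langle f,q_je_a\rangle|^2=\sum_{j,a}\tau_j\big|\langle f\bar q_j/w,e_a\rangle_\nu\big|^2\le\frac{|\nu|}k\int\frac{|f|^2}{w}\,d\nu=\frac{|\nu|}k .$$
Adding the two bounds proves the first claim. For the second, take $\mathbf q=(1)$ and $\lambda=0$. ∎

### 4.3. Error bound for an individual bank

We use [2, Corollary 2.2 and Lemma 2.5] in the following form. If $H$ is a centered matrix with jointly Gaussian entries and dimensions at most $M^2$, then
$$\mathbb E\|H\|\le K\big(\sigma(H)+\ell^{3/2}v(H)\big).\tag{4.5}$$
Here $\sigma(H)^2=\max\{\|\mathbb EHH^*\|,\|\mathbb EH^*H\|\}$, and $v(H)^2$ is the norm of the covariance matrix of the entries of $H$.

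**Lemma 4.3.** *Let $\lambda\ge\ell^3$.*

*(a) For a contractive array with $\|\Gamma\|\le\lambda$,*
$$\mathbb E\|\hat\Sigma-\Sigma\|+\lambda^{-1}\mathbb E\|\hat\Gamma-\Gamma\|\le K\big(\sqrt{\lambda/n}+\lambda/n\big).$$

*(b) Let $\mathbf q$ be a fixed bank with $\Lambda_R(\mathbf q)\le\lambda$. Let $t>0$, $n\ge K(\lambda+t)$ and $\delta=\sqrt{(\lambda+t)/n}$. With probability at least $1-2e^{-t}$,*
$$\|\hat\Sigma-I\|\le K\delta,\qquad\operatorname{err}(W_S(\mathbf q))\le K\delta,\qquad\Lambda_S(\mathbf q)\le(1+K\delta)\lambda.$$

*Proof.* (a) By rotation invariance we may take $C/N=\operatorname{diag}(w_i)$, with $\sum_iw_i=1$ and $0\le w_i\le1/n$. Let $z_i$ be the rows of $Z$, and let $Y_i$ be the $s\times m$ matrix with rows $z_iV_j$. Then
$$\hat\Sigma=\sum_iw_iY_i^*Y_i,\qquad\hat\Gamma^\top=\sum_iw_iY_iY_i^*,\qquad\|Y_i\|_F\le\|z_i\|.$$

Let $x$ be the quantity to be bounded, and let $(Y_i')$ be an independent copy of $(Y_i)$. Symmetrize, and use that $((Y+Y')/\sqrt2,(Y-Y')/\sqrt2)$ has the law of $(Y,Y')$. This gives
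$$x\le2\mathbb E\|H_1\|+2\lambda^{-1}\mathbb E\|H_2\|,\qquad H_1=\sum_iw_iY_i^*Y_i',\quad H_2=\sum_iw_iY_iY_i'^*.$$
Conditionally on $(Y_i)$, both matrices are Gaussian. Writing $\mathbb E'$ for the conditional expectation,
$$\begin{aligned}\mathbb E'H_1H_1^*&\preceq\lambda\hat\Sigma/n,&\mathbb E'H_1^*H_1&\preceq\|\hat\Gamma\|\Sigma/n,\\ \mathbb E'H_2H_2^*&\preceq\hat\Gamma^\top/n,&\mathbb E'H_2^*H_2&\preceq\|\hat\Sigma\|\Gamma^\top/n.\end{aligned}$$
Moreover $\|H_1\|_F^2\le n^{-1}\|\hat\Sigma\|\|Z'\|_F^2$ and $\|H_2\|_F^2\le n^{-1}\|\hat\Gamma\|\|Z'\|_F^2$. So $v(H_1)^2\le\|\hat\Sigma\|/n$ and $v(H_2)^2\le\|\hat\Gamma\|/n$.

We have $\mathbb E(\|\hat\Sigma\|+\|\hat\Gamma\|/\lambda)\le2+x$ and $\ell^3\le\lambda$. Therefore (4.5) and Jensen's inequality give $x\le K\sqrt{(2+x)\lambda/n}$, which proves (a).

(b) The matrix $\hat\Sigma$ is the Gram matrix of the vertical stack of the $GV_j$, and $\hat\Gamma$ is the Gram matrix of their vectorizations. By (4.2), both $\|\hat\Sigma^{1/2}-I\|$ and $\|\hat\Gamma\|^{1/2}$ are $n^{-1/2}$-Lipschitz in $Z$. By (a), their means are at most $K\delta$ and $(1+K\delta)\sqrt\lambda$. Each exceeds its mean by more than $\sqrt{2t/n}$ with probability at most $e^{-t}$. Now apply (4.3). ∎

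### 4.4. Bounds for all banks by discretization

A *$D$-family* is a set of banks $\mathbf q(\theta)$, $\theta\in\Theta\subset\mathbb R^D$, with a common length and number of filters, whose coefficients are polynomials of degree at most $M$ in $\theta$. Lattice banks of length $k$ form a $3k$-family. So do their products with a fixed bank of at most $M$ filters. The banks of $s$ filters of length $L$ form a $2sL$-family.

**Lemma 4.4.** *Every $D$-family has a subset $\mathcal N$ of at most $M^{KD}$ banks such that each array $V$ of the family satisfies $\|V-V'\|_F\le M^{-10}$ for the array $V'$ of some member of $\mathcal N$.*

*Proof.* An array has at most $2M^4$ real coordinates, all in $[-1,1]$. By the determinant formula for Gram–Schmidt, each has the form $a(\theta)/\sqrt{b(\theta)}$. Here $a$ and $b$ are real polynomials of degree at most $4M^2$, and $b>0$ on $\Theta$.

Let $u$ range over a grid of mesh $M^{-13}$ in $[0,1]$. The signs of all the polynomials $a$ and $a^2-u^2b$ determine every coordinate to within $M^{-13}$. By Warren's theorem [23, 9], $Q\ge D$ polynomials of degree at most $\Delta$ in $D$ variables have at most $(8e\Delta Q/D)^D$ sign patterns, zeros included. Keep one bank for each pattern that occurs on $\Theta$. ∎

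The set $\mathcal N$ depends on $R$, but the bound on its size does not. The next proposition is the key step: it turns a bound on the empirical leverage into a bound on each eigenvalue of the true leverage matrix.

**Proposition 4.5.** *Fix a $D$-family. Let $\lambda\ge\ell^3$, $M^{-1}\le\eta\le1$ and $n\ge K\lambda/\eta^2$. With probability at least $1-M^{-3}$, for every $\mathbf q$ in the family with $\Lambda_S(\mathbf q)\le\lambda$, the eigenvalues $\gamma_1\ge\gamma_2\ge\cdots$ of $\Gamma_R(\mathbf q)$ satisfy*
$$\gamma_r\le(1+\eta)\lambda+\frac{KD\ell}{\eta nr}\qquad\text{for all }r.$$

*Proof.* For a tuple $Y=(Y_1,\dots,Y_s)$ of $N\times m$ matrices, put
$$\psi_r(Y)=\Big(\sum_{j\le r}\|Y_j\|_F^2\Big)^{1/2}-\max_\Pi\Big(\sum_{j\le s}\|Y_j\Pi^{1/2}\|_F^2\Big)^{1/2},$$
where the maximum is over $0\preceq\Pi\preceq I$ with $\operatorname{tr}\Pi\le r\lambda$. Each of the two terms is 1-Lipschitz in Frobenius norm.

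An *$r$-shrinkage* is a map $\mathcal U$ on arrays of the form $(\mathcal UV)_j=t_j\sum_iU_{ij}V_i$. Here $U$ is unitary, $0<t_j\le1$ for $j\le r$, and $t_j=1$ for $j>r$. Such a map preserves contractivity and does not increase Frobenius distances.

*Step 1: a deterministic inequality.* Let $V$ be the array of a bank with $\Lambda_S\le\lambda$. We claim that
$$\psi_r(G\,\mathcal UV)\le0\quad\text{for every $r$-shrinkage }\mathcal U.\tag{4.6}$$
Put $Y=G\,\mathcal UV$, $A=\sum_{j\le r}Y_j^*Y_j$ and $B=\sum_{j>r}Y_j^*Y_j$. Let $A_0\succeq A$ be the value of $A$ when all $t_j=1$. Then $A_0+B=\hat\Sigma$ is invertible, and hence so is $A+B$. The matrix $\Pi=(A+B)^{-1/2}A(A+B)^{-1/2}$ lies between $0$ and $I$, and
$$\operatorname{tr}\Pi=m-\operatorname{tr}[(A+B)^{-1}B]\le m-\operatorname{tr}[(A_0+B)^{-1}B]=\operatorname{tr}[\hat\Sigma^{-1}A_0].$$
The last trace is a sum of $r$ diagonal entries of $U^*\Gamma_SU$, so it is at most $r\lambda$. Thus $\Pi$ is admissible. Since $\operatorname{tr}[\Pi(A+B)]=\operatorname{tr}A$, (4.6) follows.

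*Step 2: concentration on the net.* Take a member of the net of Lemma 4.4, with array $V'$ and leverage eigenvalues $\gamma_1'\ge\gamma_2'\ge\cdots$. Take $r$ with $\gamma_r'\ge\lambda$. Choose $U$ to diagonalize its leverage matrix, and set $t_j^2=\gamma_r'/\gamma_j'$ for $j\le r$. The array $\mathcal UV'$ is contractive, and its matrix $\Gamma$ has norm $\gamma_r'$.

The first term of $\psi_r(G\,\mathcal UV')$ has second moment $r\gamma_r'$. Its variance is at most $1/n$, by (4.2) and the Gaussian Poincaré inequality. So its mean is at least $\sqrt{r\gamma_r'}-n^{-1/2}$.

The second term is at most $(r\lambda\|\hat\Sigma\|)^{1/2}$, with $\hat\Sigma$ computed for $\mathcal UV'$. By Lemma 4.3(a), its mean is at most $\sqrt{r\lambda}\,(1+K\sqrt{\gamma_r'/n})$.

Apply Gaussian concentration and a union bound over the at most $M^{KD+2}$ pairs $(V',r)$. With probability at least $1-M^{-4}$, all of them satisfy
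$$\psi_r(G\,\mathcal UV')\ge\sqrt r\Big[\big(1-K\sqrt{\lambda/n}\big)\sqrt{\gamma_r'}-\sqrt\lambda\Big]-K\sqrt{D\ell/n}.\tag{4.7}$$
Since $\mathbb E\|G\|_F^2=M$, we also have $\|G\|\le M^3$ with probability at least $1-M^{-5}$.

*Step 3: comparison.* Suppose both events hold. Let $\Lambda_S(\mathbf q)\le\lambda$, and let $V'$ be a net array within $M^{-10}$ of the array of $\mathbf q$. Perturbation of singular values gives $\sqrt{\gamma_r}\le\sqrt{\gamma_r'}+M^{-10}$. If $\gamma_r'\ge\lambda$, then (4.6) shows that the left side of (4.7) is at most $2M^{-7}$. Hence
$$\sqrt{\gamma_r}\le(1+\eta/8)\sqrt\lambda+K\sqrt{D\ell/(nr)}.$$
This bound is immediate if $\gamma_r'<\lambda$. Squaring it, with $(x+y)^2\le(1+\eta/4)x^2+(1+4/\eta)y^2$, completes the proof. ∎

**Lemma 4.6.** *Fix a $D$-family, and let $\lambda\ge\ell^3$ and $n\ge K(\lambda+D\ell)$. With probability at least $1-M^{-3}$, every member with $\Lambda_R(\mathbf q)\le\lambda$ satisfies*
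$$\operatorname{err}(W_S(\mathbf q))\le K\sqrt{(\lambda+D\ell)/n}.$$

*Proof.* The net point approximating such a bank has $\Lambda_R\le2\lambda$. Apply Lemma 4.3(b), with $t=KD\ell$, to all net points with this property.

Next, $\mathbb E\|G^*G-I\|_F^2\le2M^2/n$. So $\|G^*G-I\|\le M^3/\sqrt n$ with probability at least $1-2M^{-4}$. On this event, $\hat\Sigma-I=\sum_jV_j^*(G^*G-I)V_j$ changes by at most $2M^{-7}/\sqrt n$ when $V$ is replaced by its net point. Conclude with (4.3). ∎

### 4.5. Proof of Theorem 2.2

Note that $d\ge\ell^3$. By Lemma 4.2, some lattice bank of length $L$ has $\Lambda_R\le d$. By Lemma 4.3(b) with $t=d$, it has $\Lambda_S<2d$ with probability at least $1-M^{-3}$.

Let $D=3L$ for lattice banks, and $D=2L^2$ for general banks. Apply Proposition 4.5 with $\lambda=4d$, $\eta=1$ and $r=1$. With probability at least $1-M^{-3}$, throughout the family,
$$\Lambda_S(\mathbf q)\le4d\quad\Longrightarrow\quad\Lambda_R(\mathbf q)\le8d+KD\ell/n\le9d.\tag{4.8}$$
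Lemma 4.6 with $\lambda=9d$ finishes the proof. ∎

### 4.6. Proof of Theorem 2.1(a)

*The whitener.* Split the rows into $J$ blocks of $n=\lfloor N/(2J)\rfloor$ rows and a last block of at least $N/2$ rows. Let $S_1,\dots,S_{J+1}$ be their sample covariance matrices. Put
$$\eta=\frac1J,\qquad\rho_j=2d(1+\eta)^{3j},\qquad k_j=\Big\lceil\frac{L}{2d^{\,j-1}}\Big\rceil .$$
These choices give
$$n\ge Kd/\eta^2,\qquad\rho_J\le2e^3d,\qquad k_j\le2dk_{j+1},\qquad k_{J+1}=1,\qquad\sum_{j\le J}(k_j-1)<L.$$

Start from the bank $\mathbf q^0=(1)$ of length 1. At stage $j=1,\dots,J$, choose a lattice bank $\mathbf h$ of length $k_j$ such that
$$\Lambda_{S_j}(\mathbf q^{j-1}\otimes\mathbf h)<(1+\eta)\rho_{j-1}.\tag{4.9}$$
Let $\mathbf q^j$ be this product, reduced to at most $M$ filters. The final bank $\mathbf q^J$ has length at most $L$. Let $W$ consist of the first $m$ columns of $W_{S_{J+1}}(\mathbf q^J)$.

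*Its analysis.* Consider the statement

$(H_j)$: some lattice bank $\mathbf h$ of length $k_{j+1}$ has $\Lambda_R(\mathbf q^j\otimes\mathbf h)\le\rho_j$.

Lemma 4.2 gives $(H_0)$, because $M/k_1\le2d$.

Condition on the first $j-1$ blocks and assume $(H_{j-1})$. By Lemma 4.3(b) with $t=d$, a bank satisfying (4.9) exists with probability at least $1-M^{-3}$. Apply Proposition 4.5 to the $3k_j$-family of products $\mathbf q^{j-1}\otimes\mathbf h$, and sum over $r\le M^2$. With probability at least $1-2M^{-3}$, the stage is completed and
$$\operatorname{tr}\big(\Gamma_R(\mathbf q^j)-(1+\eta)^2\rho_{j-1}I\big)_+\le\frac{Kk_j\ell^2}{\eta n}.$$
Lemma 4.2 then provides a lattice bank $\mathbf h$ of length $k_{j+1}$ with
$$\Lambda_R(\mathbf q^j\otimes\mathbf h)\le(1+\eta)^2\rho_{j-1}+\frac{2Kd\ell^2}{\eta n}\le(1+\eta)^2\rho_{j-1}+\eta d\le\rho_j .$$
The middle inequality uses $n\ge Kd/\eta^2$ and $d\ge\ell^3$. This proves $(H_j)$.

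Since $k_{J+1}=1$, the statement $(H_J)$ gives $\Lambda_R(\mathbf q^J)\le2e^3d$. The last block is independent of $\mathbf q^J$. So Lemma 4.3(b) with $t=d$ yields $\operatorname{err}(W)\le K\sqrt{d/N}$. The total failure probability is at most $(2J+1)M^{-3}\le M^{-2}$. ∎

## 5. Proof of Theorem 2.1(b)

We construct $e^{M/K}$ Toeplitz matrices that are hard to distinguish, any two of which differ in at least $L$ directions. Put
$$h=8L,\qquad g=\lfloor d/16\rfloor-1,\qquad\varepsilon^2=\min\{1,\ g/(300N)\}.$$
As $d\ge64$, we have $g\ge\max\{3,d/32\}$ and $2h(g+1)\le M$.

*The matrices.* Choose $M$ distinct nodes $\zeta_j=e^{\mathrm i\theta_j}$, $|\theta_j|<\pi$, forming a set closed under conjugation, as follows. Fix $h$ *hubs* in the open upper half circle. Give each hub $a$ the $g$ *leaves* with arguments $\theta_a+\tau,\dots,\theta_a+g\tau$, where $\tau>0$ is small. Add the conjugate hubs and leaves, and complete the set with fixed nodes. Write $a(j)$ for the hub of leaf $j$.

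Let $\omega\in\{\pm1\}^{hg}$ assign a sign to each conjugate pair of leaves, and let $t>0$ be small. For a leaf $j$ put
$$w_j=1/t,\qquad x_j=\varepsilon g^{-1/2}\omega_j(\theta_j-\theta_{a(j)}).$$
For every other node put $w_j=1$ and $x_j=0$. Let $\tilde\zeta_j=\zeta_je^{\mathrm itx_j}$ and $P(z)=\prod_j(z-\zeta_j)$. Define $R_\omega$ as the moment matrix of the measure
$$\sum_jw_j^2\,|P'(\zeta_j)|^{-2}\,\delta_{\tilde\zeta_j}.$$
It is real, Toeplitz and positive definite.

The polynomials $P(z)/(w_i(z-\zeta_i))$ form a basis that does not depend on $\omega$. In this basis $R_\omega$ becomes $F_\omega^*F_\omega$, where
$$(F_\omega)_{ji}=\frac{w_j}{w_iP'(\zeta_j)}\cdot\frac{P(z)}{z-\zeta_i}\Big|_{z=\tilde\zeta_j}.$$
Let $t\to0$. The diagonal entries tend to 1. If $j$ is a leaf and $i$ is not, the entry tends to $\mathrm ix_j\zeta_j/(\zeta_j-\zeta_i)$. All other entries tend to 0.

Now let $\tau\to0$. Then $F_\omega\to I+E_\omega$, where the only nonzero entries of $E_\omega$ are
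$$(E_\omega)_{j,a(j)}=\varepsilon g^{-1/2}\omega_j,\qquad j\text{ a leaf}.$$

Since $E_\omega E_{\omega'}=0$ for all $\omega,\omega'$, the eigenvalues of $R_{\omega'}^{-1}R_\omega$ tend to the squared singular values of $I+E_\omega-E_{\omega'}$. Suppose the signs differ on $b_a$ leaves of hub $a$, and put $\delta_a^2=4\varepsilon^2b_a/g$. That hub contributes two eigenvalues $\rho_a$ and $\rho_a^{-1}$, with
$$\rho_a+\rho_a^{-1}=2+\delta_a^2,\qquad\rho_a\ge1+\delta_a .$$
All remaining eigenvalues equal 1.

*Separation and divergence.* By the Varshamov–Gilbert bound there is $\Omega\subset\{\pm1\}^{hg}$ with $\log|\Omega|\ge hg/8$ and pairwise Hamming distances at least $hg/4$. For two distinct members of $\Omega$, at least $h/8=L$ hubs have $b_a\ge g/8$, and hence $\delta_a\ge\varepsilon/\sqrt2$. Also $\sum_a\delta_a^2\le8h\varepsilon^2$.

Fix $\tau$, and then $t$, small enough. For all distinct $\omega,\omega'\in\Omega$, the matrix $B=R_{\omega'}^{-1}R_\omega$ then has at least $L$ eigenvalues larger than $1+\varepsilon/2$, and
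$$\mathrm{KL}(\mathbb P_\omega\|\mathbb P_{\omega'})\le N(\operatorname{tr}B-M-\log\det B)\le9Nh\varepsilon^2.$$

*Conclusion.* We claim that the events $\mathcal A_\omega=\{\|W^*R_\omega W-I\|\le\varepsilon/8\}$ are disjoint. On $\mathcal A_\omega\cap\mathcal A_{\omega'}$, the range of $W$ would have dimension $M-L+1$, and each nonzero $f$ in it would satisfy
$$\frac{f^*R_\omega f}{f^*R_{\omega'}f}\le\frac{1+\varepsilon/8}{1-\varepsilon/8}\le1+\frac\varepsilon2 .$$
By the min–max principle, $B$ would then have at most $L-1$ eigenvalues above $1+\varepsilon/2$, a contradiction.

Fano's inequality now gives
$$\min_{\omega\in\Omega}\mathbb P_\omega(\mathcal A_\omega)\le\frac{9Nh\varepsilon^2+\log2}{hg/8}\le\frac{72}{300}+\frac{\log2}3<\frac12 .$$
Since $g\ge d/32$, this proves (b). ∎

## Appendix A. Additional proofs

### A.1. Termination of the algorithm in §2.3

Write $B(\mathbf q)=\sum_jq_jq_j^*$, with the filters viewed as coefficient vectors. Let $\mathbf h$ be a lattice bank with $\Lambda_S(\mathbf h)<2d$, scaled so that $B(\mathbf h)\succeq I$. After $t$ steps, the current bank has $B(\mathbf q)\preceq I$ and $\det B(\mathbf q)=2^{-t}$. After rotating both banks we can therefore write $q_j=e^{x_j/2}h_j$, where $x_j\le0$ and $\sum_jx_j=-t\log2-\log\det B(\mathbf h)$.

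The function $x\mapsto\log\det\sum_je^{x_j}T_{h_j}^*ST_{h_j}$ is convex by the Cauchy–Binet formula. Its partial derivatives at $0$ are the diagonal entries of $\Gamma_S(\mathbf h)$, which lie in $[0,2d]$. Hence
$$\log\det\Phi_S(\mathbf q)\ge\text{const}-2dt\log2 .$$
On the other hand, $\log\det(I-H)\le-\operatorname{tr}H$ shows that each step lowers $\log\det\Phi_S$ by at least $\Lambda_S/2>2d$. Since $\log2<1$, the number of steps is finite. ∎

### A.2. Proof of Proposition 2.3

By Lemma 4.3(b), it suffices to show that $\Lambda_R(\mathbf q)\le K(d+\log\kappa)$. Here $|\mathbf q|=1$. Put $\nu=\mathcal K_{\mathbf q}\mu$, and cut the circle into $L$ equal arcs $I$.

The number $\nu(I)$ is the trace of the form $\int_I|p|^2d\mu$ relative to $\int|p|^2d\mu$, on complex polynomials of degree less than $m$. All eigenvalues of this form lie in $[0,1]$.

Let $r\ge2e\pi d$, and let $p$ vanish to order $r$ at the centre of $I$. Taylor's formula in the angle gives
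$$\sup_I|p|\le\frac{(\pi m/L)^r}{r!}\sqrt m\,\|p\|\le2^{-r}\sqrt m\,\|p\|.$$
We have $\mu(I)\le\|R\|$ and $\|p\|^2\le\|R^{-1}\|\int|p|^2d\mu$. So all but $r$ eigenvalues are at most $m\kappa4^{-r}$. Choosing $r\asymp d+\log\kappa$ gives
$$\nu(I)\le r+m^2\kappa4^{-r}\le K(d+\log\kappa).$$

For $u\in\mathcal P_L$ we have $\sup_I|u|^2\le|I|^{-1}\int_I|u|^2+2\int_I|uu'|$. Summing over the arcs gives $\sum_I\sup_I|u|^2\le KL\|u\|^2$. By (4.4),
$$u^*\Gamma_Ru=L^{-1}\int|u|^2d\nu\le K(d+\log\kappa)\|u\|^2.\qquad∎$$

### A.3. Proof of Proposition 3.1

The array of the one-filter bank $(q)$ is an $M\times m$ isometry $V$. We have $R^{1/2}W=VQ'$ for a square matrix $Q'$ with $\|Q'Q'^*-I\|=\operatorname{err}(W)$. Since $\|Z\|=O_{\mathbb P}(\sqrt M)$, it suffices to construct $\tilde Z$ with $\|ZV-\tilde Z\|=O_{\mathbb P}(\sqrt{L\ell})$.

Apply Lemma 4.4 to the $2L$-family of one-filter banks, and let $V'$ be the net point nearest to $V$. For each fixed net point $V_0$, the matrix $ZV_0$ has the standard Gaussian law $\gamma$. A union bound gives $\mathbb P(ZV'\in E)\le|\mathcal N|\gamma(E)$ for every Borel set $E$. So the law of $ZV'$ has relative entropy at most $\log|\mathcal N|\le KL\ell$ with respect to $\gamma$.

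Talagrand's inequality [19] bounds the squared quadratic Wasserstein distance to $\gamma$ by twice the relative entropy. Hence there is a coupling with $\mathbb E\|ZV'-\tilde Z\|_F^2\le KL\ell$. Finally, $\|Z(V-V')\|\le M^{-10}\|Z\|$. ∎

### A.4. Proof of Theorem 3.2

Condition on the choice of rows. Each of the two selected blocks follows (1.1) with $n\asymp N_0\gg d+L\ell$, up to a scale factor $1+O(1/N_0)$. By §4.5, with probability tending to one the bank $\mathbf q$ exists and has $\Lambda_R(\mathbf q)\le9d$.

*The null hypothesis.* The blocks are independent, so Lemma 4.3(b) gives $\operatorname{err}(W)\le K\sqrt{d/N_0}\le KM^{-3/8}$ with probability tending to one. Condition on such a $W$. The rows of $Y$ are then i.i.d. Gaussian with covariance $W^*RW$. Since $\mathcal T$ is scale invariant, we may normalize the eigenvalues $\sigma_i$ of this matrix so that
$$\sum_i(\sigma_i-1)=0,\qquad\max_i|\sigma_i-1|=O(M^{-3/8}).$$

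Let $x_+$ minimize the strictly convex function
$$f(x)=\frac1x+\frac1{N'}\sum_i\frac{\sigma_i}{1-\sigma_ix},\qquad0<x<1/\max_i\sigma_i .$$
We use the following theorem, proved in [13] for real data and in [6, 15] for complex data. If the $\sigma_i$ stay in a compact subset of $(0,\infty)$ and $\limsup x_+\max_i\sigma_i<1$, then
$$N'^{2/3}\,\frac{\|Y\|^2/N'-f(x_+)}{(f''(x_+)/2)^{1/3}}$$
converges to the Tracy–Widom law.

Put $y=m/N'$ and expand $f$ in the $\sigma_i$ around 1. The linear term vanishes. So $f$ and its first two derivatives differ from those of $1/x+y/(1-x)$ by $O(M^{-3/4})$, uniformly on compact subsets of $(0,1)$. It follows that $x_+=(1+\sqrt y)^{-1}+o(1)$, so the theorem applies, and that
$$f(x_+)=(1+\sqrt y)^2+O(M^{-3/4}),\qquad f''(x_+)/2=(1+\sqrt y)^3(1+y^{-1/2})+o(1).$$
Also $\|Y\|_F^2/(N'm)=1+O_{\mathbb P}(M^{-1})$. Both $M^{-3/4}$ and $M^{-1}$ are $o(M^{-2/3})$, so $\mathcal T$ has the same limit.

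*The alternative.* The blocks may now be dependent. Lemma 4.6 is uniform over banks, so it still gives $\operatorname{err}(W)=o_{\mathbb P}(1)$.

Let $A'$ consist of the rows of $A$ that were not selected, and put $C'=I+A'A'^*$. The selected rows have expected squared Frobenius norm $(2N_0/N)\|A\|_F^2\to0$. So there is a fixed $\alpha>1+\sqrt c$ such that $\|C'\|\ge\alpha$ with probability tending to one.

By Proposition 3.1, $YY^*/m$ is within $o_{\mathbb P}(1)$ in norm of $C'^{1/2}\tilde Z\tilde Z^*C'^{1/2}/m$. The norm of the latter matrix is monotone in $C'$. For a single spike $\alpha$, it converges to $\alpha+c\alpha/(\alpha-1)>(1+\sqrt c)^2$ by [1]. The same approximation gives $\|Y\|_F^2/(N'm)\to1$ in probability. Hence $\mathcal T\to\infty$ in probability. ∎
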